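\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Zhat}{\hat{\ZZ}}
\newcommand{\AAf}{{\mathbb A}_{\rm f}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Li}{Li}
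\DeclareMathOperator{\area}{area}

\begin{document}

\title{A short proof of Yafaev's theorem\\ on a conjecture of Andr\'e.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

The subject of this article is the case of curves, raised by Andr\'e in
\cite{An1}, of the following statement.

\begin{conj}[Andr\'e--Oort]
An irreducible closed subvariety of a Shimura variety in which the special
points are Zariski dense is of Hodge type.
\end{conj}

Our terminology is that of \cite{De} and \cite{Mo}. In particular, for a
Shimura datum $(G,X)$ and $x$ in $X$, the Mumford--Tate group $\MT(x)$ is the
smallest $\QQ$-subgroup of $G$ through which $x$ factors, and $x$ is special
when this group is a torus. We give a new proof of the main theorem of
\cite{Ya}.

\begin{thm}[Yafaev]\label{main}
Suppose that the Dedekind zeta functions of CM fields satisfy the Generalised
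Riemann Hypothesis (GRH). Then, for any Shimura datum $(G,X)$ and any compact
open subgroup $K$ of $G(\AAf)$, every irreducible closed curve in
$\Sh_K(G,X)_\CC$ with infinitely many special points is of Hodge type.
\end{thm}

Yafaev's proof rests on his article \cite{EY} with Edixhoven. On the arithmetic
side it requires integral models of tori, estimates for their orbits on
$p$-adic lattices, and uniform bounds for the cokernels of reciprocity
morphisms. On the geometric side it requires the irreducibility of Hecke images
(by a theorem of Nori), the density of Hecke orbits, and a careful choice of
Hecke correspondence. When the splitting fields have bounded discriminant it
invokes the main theorem of \cite{EY}.

The later proofs treat subvarieties of any dimension and use more. Klingler,
Ullmo and Yafaev \cite{KY,UY} proved the conjecture under the GRH by combining
this method with equidistribution. The unconditional proof of Pila, Shankar and
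Tsimerman \cite{PST} uses o-minimal point counting, functional transcendence,
$p$-adic Hodge theory and the averaged Colmez formula. Guo and Zhao \cite{GZ},
who report gaps in the proof of its height bound, have proved that bound again
with tools of the same kind.

We keep the strategy of \cite{Ya}, which is due to Edixhoven \cite{E1}: the
Galois orbit of a special point of a curve $C$ lies in the intersection of $C$
with a Hecke image of $C$, and is too large to fit there. Both halves of the
argument are replaced by short direct ones.

For the Galois orbits we use a single invariant, the discriminant $D$ of the
centre $R$ of the endomorphism ring of an integral Hodge structure. (For earlier
uses of this invariant see \cite{E2}, \cite{Ts} and \cite{DO}.) If two products
of Frobenius elements at small split primes have the same effect on a special
point, then $R$ contains a small element generating $R\otimes\QQ$, and so $D$
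is small. The idea of turning such a coincidence into a bound for a
discriminant is Yafaev's \cite[\S2.3]{Ya}, and was refined by Tsimerman
\cite{Ts}. They apply it to a number field and estimate the contribution of the
level separately. Our observation is that it applies to the order $R$ itself.
All the analysis at bad primes then becomes unnecessary.

For the geometry we show that the rational stabiliser of an analytic lift of $C$
is discrete, and then, by comparing areas, that it contains the monodromy group
with finite index. Consequently \emph{every} Hecke correspondence of large
denominator moves $C$ off itself, and there is no correspondence to choose.
Stabilisers of analytic lifts were used by Edixhoven \cite{E1} for a product of
two modular curves, and the use of monodromy to make such a stabiliser normal is
familiar from the Ax--Lindemann theorem \cite{KUY}.

Besides the foundations of the theory of Shimura varieties (functoriality, the
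Baily--Borel embedding, canonical models) and textbook facts, we use two
results: the monodromy theorem of Deligne and Andr\'e, and the effective
Chebotarev theorem. Both are stated where they are needed, and the original
proof also depends on both. We use no result of \cite{Ya}, and from \cite{EY}
only a formal reduction, which we repeat. The GRH enters in
Lemma~\ref{primes} alone. The same argument therefore gives the following
unconditional statement, which contains the second theorem of \cite{Ya} and the
main theorem of \cite{EY}.

\begin{thm}\label{main2}
An irreducible closed curve in $\Sh_K(G,X)_\CC$ is of Hodge type if it has
infinitely many special points whose Mumford--Tate groups all split over one
number field.
\end{thm}

\section{Galois orbits of special points.}\label{galois}

Throughout this section $(G,X)$ is a Shimura datum with $G$ adjoint and
$\dim X>0$. We fix a basis of $V=\Lie G$ and regard $G$ as a subgroup of
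$\SL_{n,\QQ}$ by the adjoint representation. We fix a positive multiple $\ell$
of $3$ and take
\begin{equation}\label{level}
K=\{k\in G(\AAf)\cap\GL_n(\Zhat)\;:\;k\equiv1\bmod\ell\}.
\end{equation}
The class of $(x,g)$ in $\Sh_K(G,X)(\CC)=G(\QQ)\bs X\times G(\AAf)/K$ is written
$[x,g]$. The \emph{denominator} $\den(g)$ of $g\in G(\AAf)$ is the least integer
$N\geq1$ with $Ng\in\Mat_n(\Zhat)$. It depends only on $KgK$. For a set $Z$ of
points of $\Sh_K(G,X)$ we define the Hecke image
\[
T_NZ=\{[x,gt]\;:\;x\in X,\ g,t\in G(\AAf),\ [x,g]\in Z,\ \den(t)=N\}.
\]

To a special element $x$ of $X$ we attach the following objects:
\begin{itemize}
\item the torus $M=\MT(x)$ and its splitting field $L\subset\CC$;
\item the algebra $A\subset\Mat_n(\QQ)$ of matrices commuting with $M$, and its
centre $E$, which is a product of number fields;
\item the order $R=E\cap\Mat_n(\ZZ)$ of $E$, and the integer $D=|\disc R|$.
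\end{itemize}
A prime is \emph{good} for $x$ if it splits completely in $L$ and does not
divide $D$. The aim of the section is the following unconditional theorem.

\begin{thm}\label{orbits}
Let $F\subset\CC$ be a finite Galois extension of $\QQ$ containing the reflex
field of $(G,X)$, and let $f$ be a positive multiple of $[F:\QQ]$. Let $x\in X$
be special, and let $\Omega_x$ be the orbit of $[x,1]$ under $\Gal(\Qbar/FL)$.
\begin{enumerate}
\item For every good prime $p$ we have $\Omega_x\subset T_{p^f}\Omega_x$.
\item If $p_1,\dots,p_m$ are distinct good primes and
$\bigl(2(p_1\cdots p_m)^f\bigr)^{n^2}<D$, then $|\Omega_x|\geq2^m$.
\end{enumerate}
\end{thm}

\subsection{Mumford--Tate tori and reciprocity.}\label{tori}

Let $V_L=\bigoplus_{\chi\in\calX}V_\chi$ be the decomposition into non-zero
weight spaces for $M$. The set $\calX$ has at most $n$ elements and is stable
under $\Gal(L/\QQ)$. It generates the character group $X^*(M)$, since $V$ is
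faithful. We have $A\otimes L=\prod_\chi\mathrm{End}(V_\chi)$, hence
$E\otimes L=L^\calX$. Thus an element $a$ of $E$ acts on $V_\chi$ by a scalar
$a_\chi\in L$, the maps $a\mapsto a_\chi$ are the distinct ring homomorphisms
$E\to\CC$, and
\begin{equation}\label{equiv}
\tau(a_\chi)=a_{\tau\chi}\qquad\text{for all }\tau\in\Gal(L/\QQ).
\end{equation}

Let $\mu$ be the cocharacter $z\mapsto x_\CC(z,1)$ of $M$; it is defined over
$L$. We use two consequences of the axioms for a Shimura datum. First, the
integers $\langle\chi,\mu\rangle$, for $\chi\in\calX$, lie in $\{-1,0,1\}$, and
both $1$ and $-1$ occur because $\dim X>0$. Second, the stabiliser of $x$ in
$G(\RR)$ is compact, because $G$ is adjoint.

For a number field $k$ we write $\rd(k)=|\disc k|^{1/[k:\QQ]}$.

\begin{lem}\label{field}
The Galois extension $L$ of $\QQ$ is a CM field with $[L:\QQ]\leq n!$ and
$\rd(L)\leq D$.
\end{lem}

\begin{proof}
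The group $\Gal(L/\QQ)$ acts faithfully on $X^*(M)$, hence on $\calX$. This
bounds the degree. As $M(\RR)$ fixes $x$, it is compact, so complex conjugation
acts on $X^*(M)\neq0$ by $-1$. It is therefore a non-trivial central element of
$\Gal(L/\QQ)$, which means that $L$ is CM.

By (\ref{equiv}) and the faithfulness of the action on $\calX$, the field $L$ is
the compositum of the fields $E_\chi=\{a_\chi:a\in E\}$. The different of a
compositum divides the product of the differents, so
$\rd(L)\leq\prod_\chi\rd(E_\chi)$. Each simple factor of $E$ occurs among the
$E_\chi$ as many times as its degree. Hence this product is the absolute
discriminant of the maximal order of $E$, which divides $D$.
\end{proof}

Let $r\colon\Res_{L/\QQ}\mathbb G_{\rm m}\to M$ be the composite of
$\Res_{L/\QQ}\mu$ with the norm $\Res_{L/\QQ}M_L\to M$. The defining property of
the canonical model \cite[2.2]{De}, \cite[\S12]{Mi} gives the following. The
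points $[x,g]$ are defined over $L^{\rm ab}$, and if $\sigma\in\Gal(\Qbar/L)$
restricts on $L^{\rm ab}$ to the (suitably normalised) Artin symbol of an id\`ele
with finite part $a$, then
\begin{equation}\label{recip}
\sigma[x,g]=[x,r(a)g]\qquad\text{for all }g\in G(\AAf).
\end{equation}

For each good prime $p$ we fix an embedding $L\subset\QQ_p$ and put
\[
t_p=\mu(p^f)\in M(\QQ_p)\subset M(\AAf).
\]
The id\`ele equal to $p$ at the chosen place and to $1$ elsewhere has image
$\mu(p)$ under $r$. Lift its Artin symbol to $\Gal(\Qbar/L)$ and let $\sigma_p$
be the $f$-th power of the lift. Since $[F:\QQ]$ divides $f$, we obtain
\begin{equation}\label{frob}
\sigma_p\in\Gal(\Qbar/FL),\qquad\sigma_p[x,g]=[x,t_pg]\quad\text{for all }g.
\end{equation}

As $p$ does not divide $D$, the ring
$R\otimes\ZZ_p=(E\otimes\QQ_p)\cap\Mat_n(\ZZ_p)$ is the maximal order
$\ZZ_p^\calX$ of $E\otimes\QQ_p=\QQ_p^\calX$. The matrix $t_p$ is the element
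$(p^{f\langle\chi,\mu\rangle})_\chi$ of this algebra. Therefore
\begin{equation}\label{denom}
\den(t_p)=\den(t_p^{-1})=p^f.
\end{equation}

\begin{proof}[Proof of the first part of Theorem \ref{orbits}]
By (\ref{recip}), any point of $\Omega_x$ is of the form $[x,u]$ with
$u\in M(\AAf)$. Since $M$ is commutative, $[x,ut_p^{-1}]=\sigma_p^{-1}[x,u]$,
and this point lies in $\Omega_x$. By (\ref{denom}), $[x,u]$ lies in
$T_{p^f}\Omega_x$.
\end{proof}

\subsection{Passing from $G$ to $E$.}

The next proposition takes the place of \cite[\S2.2]{Ya}. It uses Minkowski's
lemma: an automorphism of finite order of a lattice which is the identity modulo
$3$ is the identity.

\begin{prop}\label{central}
Let $t\in M(\AAf)$ satisfy $[x,t]=[x,1]$. Then $t=qk$ with $k\in K$ and
$q\in E\cap G(\QQ)$, and $|q_\chi|=1$ for all $\chi\in\calX$.
\end{prop}

\begin{proof}
By assumption $t=qk$, where $k\in K$ and $q\in G(\QQ)$ fixes $x$. So $q$ lies in
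a compact subgroup of $G(\RR)$, and its eigenvalues have absolute value $1$.
The centraliser of $q$ is a $\QQ$-subgroup of $G$ through which $x$ factors, so
it contains $M$. In other words $q\in A$.

It remains to see that the automorphism $\alpha(a)=qaq^{-1}$ of $A$ is trivial.
Since $t$ commutes with $A$, we have $t=q^{-1}tq=kq$, and so
$\alpha(a)=k^{-1}tat^{-1}k=k^{-1}ak$. Let $A_\ZZ=A\cap\Mat_n(\ZZ)$. For
$a\in A_\ZZ$ it follows that
\[
\alpha^{\pm1}(a)-a\in A\cap3\Mat_n(\Zhat)=3A_\ZZ.
\]
Thus $\alpha$ is an automorphism of the lattice $A_\ZZ$ which is the identity
modulo $3$. Its powers are bounded, because $q$ lies in a compact group, so it
has finite order. By Minkowski's lemma it is trivial.
\end{proof}

\subsection{The lower bound.}

\begin{proof}[Proof of the second part of Theorem \ref{orbits}]
For $I\subset\{p_1,\dots,p_m\}$ put $t_I=\prod_{p\in I}t_p$. By (\ref{frob}) the
points $[x,t_I]$ lie in $\Omega_x$. We show that they are distinct.

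Suppose that $[x,t_I]=[x,t_J]$ and that some prime $p$ belongs to $I$ but not to
$J$. Applying the inverses of the automorphisms (\ref{frob}) for the primes in
$J$, we get $[x,t]=[x,1]$ with $t=t_It_J^{-1}$. Write $t=qk$ as in
Proposition~\ref{central}, and let $N=(p_1\cdots p_m)^f$. By (\ref{denom}) the
matrix $Nq=Ntk^{-1}$ is integral, so $Nq\in R$.

We claim that the numbers $q_\chi$ are distinct. The $p$-component $q^{-1}t_p$
of $k$ lies in $\GL_n(\ZZ_p)$, so its eigenvalues
$q_\chi^{-1}p^{f\langle\chi,\mu\rangle}$ are $p$-adic units. For the embedding
$L\subset\QQ_p$ fixed above, this says that
\[
v_p(q_\chi)=f\langle\chi,\mu\rangle\qquad\text{for all }\chi\in\calX.
\]
If $q_\chi=q_{\chi'}$, then (\ref{equiv}) gives $q_{\tau\chi}=q_{\tau\chi'}$,
and hence $\langle\tau(\chi-\chi'),\mu\rangle=0$, for all
$\tau\in\Gal(L/\QQ)$. The common kernel of the characters $\tau(\chi-\chi')$ is
then a $\QQ$-subgroup of $M$ through which $\mu$ factors. As
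$x(z)=\mu(z)\overline{\mu(z)}$, the morphism $x$ factors through it too. By the
definition of $M$ this subgroup is all of $M$, so $\chi=\chi'$. This proves the
claim.

By the claim, $Nq$ generates the $\QQ$-algebra $E$. So $\ZZ[Nq]$ has finite
index in $R$, and
\[
D\leq|\disc\ZZ[Nq]|=\prod_{\chi\neq\chi'}|Nq_\chi-Nq_{\chi'}|\leq(2N)^{n^2},
\]
contrary to the hypothesis.
\end{proof}

\section{Proof of the main theorems.}

We prove Theorems \ref{main} and \ref{main2} together. Let $C$ be an irreducible
closed curve in an arbitrary Shimura variety $\Sh_K(G,X)_\CC$ and let $\Sigma$ be
an infinite set of special points of $C$. We assume either the GRH for CM
fields, or that the Mumford--Tate groups of the points of $\Sigma$ split over
one number field.

\subsection{Reduction to a Hodge generic curve.}

This step is standard; compare \cite[\S2]{Mo} and \cite[\S2]{EY}. Choose $g$
such that $C$ lies in the image of $X\times\{g\}$. Each $y\in X$ defines a
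Shimura datum $(G',X')$, with $G'=\MT(y)$ and $X'=G'(\RR)y$, and only countably
many data arise in this way. As $C$ is uncountable, one datum $(G',X')$ arises
from infinitely many points $[y,g]$ of $C$. For $K'=G'(\AAf)\cap gKg^{-1}$, the
map $[y,h]\mapsto[y,hg]$ is a finite morphism
$\Sh_{K'}(G',X')_\CC\to\Sh_K(G,X)_\CC$. So some irreducible component $C'$ of
the preimage of $C$ is a curve which maps onto $C$ and has infinitely many points
with Mumford--Tate group $G'$. If $\dim X'=1$, then $C'$ is a component of
$\Sh_{K'}(G',X')_\CC$, and $C$ is of Hodge type by definition.

Replacing $C$ by $C'$ and $\Sigma$ by its preimage, we may thus assume that
infinitely many points of $C$ have Mumford--Tate group $G$, and we have to prove
that $\dim X=1$.

We may next replace $C$ by its image in a Shimura variety for $G^{\rm ad}$, by a
right translate, or by a curve lying over it at a smaller level. The morphisms
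involved are finite and do not change $\dim X$. The first replaces each
Mumford--Tate group by its image in $G^{\rm ad}$, and the others do not change
these groups. So all our assumptions are preserved.

We may therefore assume that $G$ is adjoint, that $K$ is as in (\ref{level}), and
that $C$ lies in the image $S$ of $X^+\times\{1\}$, where $X^+$ is a connected
component of $X$. We use the notation of Section~\ref{galois}. \emph{From now on
we suppose that $\dim X>1$, and we seek a contradiction.}

\subsection{Intersections with Hecke images.}

\begin{prop}\label{hecke}
There is an integer $N_0$ such that $|C\cap T_NC|\leq N^{n^3+1}$ for all
$N\geq N_0$.
\end{prop}

Let $G(\QQ)^+$ be the stabiliser of $X^+$ in $G(\QQ)$ and let
$\Gamma=G(\QQ)^+\cap K$. This group is torsion free by Minkowski's lemma, so the
map $\pi\colon X^+\to S$, $x\mapsto[x,1]$, is a Galois covering with group
$\Gamma$. Let $C^\circ$ be the smooth locus of $C$. Choose
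$y\in\pi^{-1}C^\circ$ with $\MT(y)=G$. Let $Y^\circ$ be the connected component
of $\pi^{-1}C^\circ$ through $y$, and let $Y$ be its closure in $X^+$. The
irreducible components of the analytic curve $\pi^{-1}C$ are the $\gamma Y$ with
$\gamma\in\Gamma$. Put
\[
\Lambda=\{q\in G(\QQ)^+\;:\;qY=Y\},\qquad\Gamma_Y=\Gamma\cap\Lambda.
\]
Then $C^\circ=\Gamma_Y\bs Y^\circ$, and $\Gamma_Y$ is the monodromy group of the
polarisable variation of $\ZZ$-Hodge structure on $C^\circ$ defined by the
lattice $\ZZ^n\subset V$.

The monodromy theorem of Deligne and Andr\'e (\cite{An2}; see also
\cite[Theorem~1.4]{Mo}) contains the following statement. \emph{If a polarisable
variation of $\ZZ$-Hodge structure on a smooth connected complex algebraic
variety has a fibre whose Mumford--Tate group is a torus, then the identity
component of the Zariski closure of its monodromy group is the derived group of
the generic Mumford--Tate group.} Since $C^\circ$ contains a special point and
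$G$ is semisimple, $\Gamma_Y$ is Zariski dense in $G$.

\begin{lem}\label{index}
The index of $\Gamma_Y$ in $\Lambda$ is finite.
\end{lem}

\begin{proof}
An element of $G(\QQ)$ fixing $y$ centralises $\MT(y)=G$, and so is trivial.

We first show that $\Lambda$ is discrete in $G(\RR)$. Its closure
$\overline\Lambda$ is a Lie group which preserves $Y$. The Lie algebra of
$\overline\Lambda$ is normalised by the Zariski dense group $\Gamma_Y$, so it is
an ideal of $\Lie G_\RR$. As $G$ is adjoint, we can write $G_\RR=G_1\times G_2$
so that the identity component of $\overline\Lambda$ is $G_1(\RR)^+$. Accordingly
$X^+=X_1\times X_2$ and $y=(y_1,y_2)$.

Suppose that $G_1\neq1$. Being open in $\overline\Lambda$, the group
$G_1(\RR)^+$ contains a non-trivial element of $\Lambda$. This element moves $y$,
so $\dim X_1>0$. The irreducible curve $Y$ contains
$G_1(\RR)^+y=X_1\times\{y_2\}$, and is therefore equal to it. It follows that
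$\Gamma_Y$ centralises the morphism $y_2$. By Zariski density so does $G_\RR$.
Thus $X_2$ is a point and $X^+=Y$, which contradicts $\dim X>1$. Hence $G_1=1$
and $\Lambda$ is discrete.

We now measure areas with the Bergman metric of the bounded symmetric domain
$X^+$. Since $Y^\circ$ carries a non-constant bounded holomorphic function, the
universal cover of $C^\circ$ is the disc. By the Schwarz lemma for holomorphic
maps from the disc to $X^+$, the metric induced on $C^\circ$ is at most a
constant times the Poincar\'e metric of $C^\circ$. The latter has finite area
because $C^\circ$ is algebraic. So $\area(C^\circ)$ is finite.

The discrete group $\Lambda$ acts properly on $X^+$ by isometries, and the
stabiliser of $y$ is trivial. So there is an open ball $U$ around $y$ whose
$\Lambda$-translates are pairwise disjoint. As $\lambda$ runs through
representatives of $\Gamma_Y\bs\Lambda$, the sets $\lambda(U\cap Y)$ map
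injectively to $\Gamma_Y\bs Y$ with disjoint images. The set $Y\setminus Y^\circ$
is countable, so
\[
[\Lambda:\Gamma_Y]\cdot\area(U\cap Y)\leq\area(C^\circ)<\infty .
\]
As $\area(U\cap Y)>0$, the lemma follows.
\end{proof}

To count intersection points we imitate the classical construction of modular
equations. Let $\calA_w$ be the space of integral automorphic forms of weight $w$
in the sense of Baily and Borel. These are the holomorphic sections of the
$w$-th power of the canonical bundle of $X^+$ which are invariant under some
arithmetic subgroup and holomorphic at the rational boundary components. They
form a graded ring, on which $G(\QQ)^+$ acts by pull-back. We use the theorem of
Baily and Borel \cite[\S10]{BB} in the following form. \emph{For all
sufficiently divisible $w$, a basis of $\calA_w^\Gamma$ embeds $S$ as a locally
closed subvariety of a projective space, and every element of
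$\calA_{wd}^\Gamma$ is a homogeneous polynomial of degree $d$ in this basis.}

We fix such a $w$, large enough that $C$ is the common zero set in $S$ of the
space $W\subset\calA_w^\Gamma$ of forms vanishing on $C$. Let $\delta$ be the
degree of the closure of $C$ in the corresponding projective space.

\begin{proof}[Proof of Proposition \ref{hecke}]
By Lemma~\ref{index} the denominators of the elements of $\Lambda$ are bounded.
Take $N_0$ greater than all of them and greater than $\delta\ell^{n^2}$. Let
$N\geq N_0$ and
\[
\Delta=\{q\in G(\QQ)^+\;:\;\den(q)=N\}.
\]
This set is stable under multiplication by $\Gamma$ on both sides. For
$q\in\Delta$ the integral matrix $Nq$ has determinant $N^n$. So if $q'\in\Delta$
and $Nq'\equiv Nq\bmod\ell N^n$, then
\[
q'q^{-1}=1+(Nq'-Nq)(Nq)^{-1}\in1+\ell\Mat_n(\ZZ),
\]
and $q'\in\Gamma q$. Hence $\Delta$ is a disjoint union of cosets
$\Gamma q_1,\dots,\Gamma q_d$ with $d\leq(\ell N^n)^{n^2}$.

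Let $z\in X^+$ be such that $\pi(z)\in T_NC$. We check that $\pi(q_iz)\in C$ for
some $i$. We have $\pi(z)=[x,gt]$, where $\den(t)=N$ and $[x,g]=\pi(z')$ for some
$z'\in\pi^{-1}C$. So there are $a,a'\in G(\QQ)$ with $z=ax$, $agt\in K$ and
$z'=a'x$, $a'g\in K$. The element $a'a^{-1}=(a'g)\,t\,(agt)^{-1}$ lies in $KtK$
and sends $z$ to $z'$. It therefore lies in some $\Gamma q_i$, as required.

None of the curves $q_iY$ is contained in $\pi^{-1}C$. Otherwise $q_iY=\gamma Y$
for some $\gamma\in\Gamma$, and $\gamma^{-1}q_i$ would be an element of $\Lambda$
of denominator $N$. So for each $i$ the forms vanishing on $q_iY$ make up a
proper subspace of $W$. Choose $\varphi\in W$ outside these finitely many
subspaces, and put
\[
\Phi=\prod_{i=1}^dq_i^*\varphi .
\]
Right multiplication by $\Gamma$ permutes the cosets $\Gamma q_i$, so
$\Phi\in\calA_{wd}^\Gamma$. Since $Y$ is irreducible, $\Phi$ does not vanish
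identically on $C$. By the previous paragraph it vanishes on $C\cap T_NC$.
B\'ezout's theorem now gives
\[
|C\cap T_NC|\leq\delta d\leq\delta\ell^{n^2}N^{n^3}\leq N^{n^3+1}.\qedhere
\]
\end{proof}

\subsection{Choosing the primes.}

Write each point of $\Sigma$ as $[x,1]$ with $x\in X^+$. The field $L$, the
integer $D$ and the good primes of the point are by definition those of $x$.

\begin{lem}\label{primes}
There is a real number $B_0\geq2$ with the following property. For every point of
$\Sigma$ and every $B\geq\max(B_0,(\log D)^3)$, there are at least $\sqrt B$ good
primes $p\leq B$.
\end{lem}

\begin{proof}
Let $P_L(B)$ be the number of primes $p\leq B$ which split completely in $L$. At
most $\log_2D\leq2B^{1/3}$ primes divide $D$. So it is enough to show that
$P_L(B)\gg B/\log B$ for large $B\geq(\log D)^3$, uniformly on $\Sigma$. If the
fields $L$ lie in one number field, this follows from the Chebotarev density
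theorem for the Galois closure of that field.

In the other case the GRH holds for $L$, which is a CM field by
Lemma~\ref{field}. We apply the effective Chebotarev theorem of Lagarias and
Odlyzko, in the form \cite[Th\'eor\`eme~4]{Se}. \emph{There is an absolute
constant $c$ such that, for every finite Galois extension $L$ of $\QQ$ whose zeta
function satisfies the GRH and every $B\geq2$,}
\[
\Bigl|P_L(B)-\frac{\Li(B)}{[L:\QQ]}\Bigr|\leq c\sqrt B\,\bigl(\log\rd(L)+\log B\bigr).
\]
By Lemma~\ref{field} we have $[L:\QQ]\leq n!$ and
$\log\rd(L)\leq\log D\leq B^{1/3}$. Hence $P_L(B)\geq\Li(B)/n!-O(B^{5/6})$, with
an absolute implied constant.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{main} and \ref{main2}]
The curve $C$ is the Zariski closure of the set $\Sigma$ of algebraic points. So
it is defined over a number field $F$, which we take to be Galois over $\QQ$ and
to contain the reflex field. Fix a multiple $f\geq1$ of $[F:\QQ]$ with
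$2^f\geq N_0$, and put $e=f(n^3+1)$. For every point $[x,1]$ of $\Sigma$ the orbit
$\Omega_x$ lies in $C$. For every good prime $p$, the first part of
Theorem~\ref{orbits} and Proposition~\ref{hecke} therefore give
\begin{equation}\label{upper}
\Omega_x\subset C\cap T_{p^f}C\qquad\text{and}\qquad|\Omega_x|\leq p^e.
\end{equation}

We claim that $D$ is bounded on $\Sigma$. Put $B=(\log D)^3$ and
$m=\lfloor e\log_2B\rfloor+1$. If $D$ is large, then $B\geq B_0$ and
$m\leq\sqrt B$, so Lemma~\ref{primes} provides distinct good primes
$p_1,\dots,p_m\leq B$. The logarithm of $\bigl(2(p_1\cdots p_m)^f\bigr)^{n^2}$ is
at most
\[
n^2(\log2+fm\log B)=O\bigl((\log\log D)^2\bigr),
\]
which is less than $\log D$ when $D$ is large. The second part of
Theorem~\ref{orbits} then gives $|\Omega_x|\geq2^m>B^e\geq p_1^e$, contradicting
(\ref{upper}). This proves the claim.

By the claim and Lemma~\ref{primes}, there is a single $B$ such that every point
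of $\Sigma$ has a good prime $p\leq B$. By (\ref{upper}),
\[
\Sigma\subset\bigcup_{p\leq B}\bigl(C\cap T_{p^f}C\bigr).
\]
The right-hand side is finite by Proposition~\ref{hecke}, whereas $\Sigma$ is
infinite. This contradiction shows that $\dim X=1$, and so the original curve is
of Hodge type.
\end{proof}

\end{document}
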